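\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\Eg}{\mathbb{E}_\gamma}
\newcommand{\Egc}{\overline{\mathbb{E}}_\gamma}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\ERV}{\mathrm{ERV}}
\newcommand{\id}{\mathrm{id}}

\title[From Markov Kernels to the CEV Model]{A Direct Route from Markov Kernels to the Conditional Extreme Value Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be attracted to an extreme value law, and let the distribution of $X$ given $Y=y$ have a limit under affine normalization. Resnick and Zeber showed that these normalizations produce a conditional extreme value model exactly when they are extended regularly varying, and they identified the limit measure. We give a short, self-contained proof. Sufficiency is dominated convergence in a single integral over quantile levels. Necessity comes from following two quantiles, and the same device supplies the only uniformity needed for sufficiency. Mass at $-\infty$ is allowed throughout. We also make the non-degeneracy condition precise and correct the continuity assertion at one point.
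\end{abstract}

\maketitle

\section{Overview}

There are two common ways to describe $X$ when another variable $Y$ is extreme. Heffernan and Tawn \cite{HT} condition on the value of $Y$ and ask that the normalized conditional law of $X$ converge. The \emph{conditional extreme value model} (CEVM) of \cite{HR,DR} asks instead for vague convergence of the normalized joint law. The main theorem of Resnick and Zeber \cite[Theorem 5.1]{RZ} says when the first description yields the second: this happens if and only if the normalizing functions of $X$ are extended regularly varying (ERV).

The proof of sufficiency in \cite{RZ} has four stages. The conditional law is transferred to a standardized version of $Y$. Its convergence is strengthened to continuous convergence of kernels. The kernels are integrated against a vaguely convergent family of measures, by a continuous mapping lemma from \cite{RZtail}. Finally the standardization is undone. Necessity is quoted from \cite[Proposition 1]{HR}, and the uniform convergence and characterization theorems for ERV functions are taken as known. Later work uses the kernel result of \cite{RZ} as a lemma \cite{Pap}, or proves related limit theorems for Markov chains under other hypotheses \cite{KS,PSTB}.

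We replace the four stages by one identity, \eqref{eq:key} below. When $Y$ is written as a function of a uniform variable, the integrating measure is Lebesgue measure for every threshold, so pointwise convergence of the integrand is enough. The rest follows from a lemma about two quantiles. No result from \cite{RZ,RZtail,HR} is assumed, nor is any theorem about regularly varying functions. Beyond the basic properties of weak convergence, we need only the fact that a measurable additive function on $\R$ is linear.

The ingredients have precedents. Dominated convergence is used in \cite[Section 2.5]{HR} when a joint density exists and $Y$ is Pareto, and the quantile transform is a standard tool for extremes; see \cite{Barbe}. Comparing two normalizations of one conditional law is the idea of \cite[Proposition 1]{HR}. That argument invokes convergence to types, which Drees and Jan{\ss}en \cite[Section 2.2]{DJ} showed can fail in this model when there is mass at $-\infty$. We avoid the problem by comparing only nearby thresholds.

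Two points in the statement of \cite[Theorem 5.1]{RZ} need attention. First, a ``non-degenerate'' law must have two \emph{real} points in its support. If the term only excludes point masses on $[-\infty,\infty]$, necessity is false (Example \ref{ex:degen}). Second, the continuity asserted for the limit can fail at one value of $x$ (Example \ref{ex:jump}), and we determine exactly when it does.

Section \ref{sec:back} fixes definitions, and Section \ref{sec:main} contains the theorem, its proof and the two examples. We write $\Rb=[-\infty,\infty]$, $\Rightarrow$ for weak convergence on $\Rb$, $\stackrel{v}{\to}$ for vague convergence and $\epsilon_x$ for unit mass at $x$. A law $H$ on $\Rb$ has distribution function $H(x)=H([-\infty,x])$ and quantile function $H^\leftarrow(p)=\inf\{x:H(x)\ge p\}$. The expressions $(c^\gamma-1)/\gamma$ and $(1+\gamma y)^{-1/\gamma}$ mean $\log c$ and $e^{-y}$ when $\gamma=0$.

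\section{Background}\label{sec:back}

\subsection{Extended Regular Variation}

An \emph{affine map} is a map $z\mapsto rz+m$ with $r>0$ and $m\in\R$, extended to $\Rb$ by fixing $\pm\infty$. Products of such maps are compositions, and convergence means convergence of $(r,m)$ in $(0,\infty)\times\R$. Composition, inversion and evaluation on $\Rb$ are continuous. In particular, $g_t\to g$ and $Z_t\Rightarrow Z$ imply $g_t(Z_t)\Rightarrow g(Z)$.

Normalizing functions $\alpha>0$ and $\beta$ are taken to be measurable (Section \ref{sec:remarks} shows that this costs nothing). We record them as the maps $g_t(z)=\alpha(t)z+\beta(t)$, for which
\[
g_t^{-1}g_{tc}(z)=\frac{\alpha(tc)}{\alpha(t)}\,z+\frac{\beta(tc)-\beta(t)}{\alpha(t)}.
\]
The definition of $\alpha,\beta\in\ERV_{\rho,k}$, where $\rho,k\in\R$, is then that for each $c>0$, as $t\to\infty$,
\begin{equation}\label{eq:erv}
g_t^{-1}g_{tc}\to h_c,\qquad\text{where}\quad h_c(z)=c^\rho z+\psi(c),\quad \psi(c)=k\,\frac{c^\rho-1}{\rho}.
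\end{equation}
Note that $h_{1/c}=h_c^{-1}$.

\subsection{Domains of Attraction}

Let $\Eg=\{y\in\R:1+\gamma y>0\}$. We assume throughout that $F_Y\in D(G_\gamma)$. That is, for some $a(t)>0$ and $b(t)\in\R$, the variables $Y_t=(Y-b(t))/a(t)$ satisfy
\begin{equation}\label{eq:doa}
t\,\Pb[Y_t>y]\to(1+\gamma y)^{-1/\gamma},\qquad y\in\Eg.
\end{equation}
The function $\ell(c)=(c^\gamma-1)/\gamma$ increases from $(0,\infty)$ onto $\Eg$, and the limit in \eqref{eq:doa} equals $1/c$ at $y=\ell(c)$. Put $Q(s)=F_Y^\leftarrow(1-1/s)$ for $s>1$. Since $Q(s)\le v$ if and only if $s\Pb[Y>v]\le1$, relation \eqref{eq:doa} gives
\begin{equation}\label{eq:Q}
\frac{Q(tc)-b(t)}{a(t)}\to\ell(c),\qquad c>0.
\end{equation}

Fix any continuous function $b^*$ with $(b^*(t)-b(t))/a(t)\to0$. One such function is $\int_t^{t+1}Q(s)\,ds$; in \cite{RZ}, $b=Q$ and $b^*$ is also strictly increasing. For $c>1$ we have $\ell(1/c)<0<\ell(c)$, so \eqref{eq:Q} gives $b^*(s/c)<Q(s)<b^*(sc)$ for large $s$. Hence $Q$ and $b^*$ both tend to the upper endpoint $y^*$ of $F_Y$ from strictly below. Moreover, by the intermediate value theorem, for large $s$ we can write
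\begin{equation}\label{eq:sigma}
Q(s)=b^*(\sigma(s)),\qquad\text{with}\quad \sigma(s)/s\to1.
\end{equation}

\subsection{The CEV Model}

Call a measure $H$ on $\Rb$ \emph{non-degenerate} if $H(\R\setminus\{x\})>0$ for every real $x$, or equivalently if its support contains two real points. For laws on $\R$ this is the usual notion.

Let $\Egc$ be $\Eg$ with its right endpoint adjoined. The pair $(X,Y)$ follows a CEVM with normalization $g_t$ if, for some Radon measure $\mu$,
\begin{equation}\label{eq:cevm}
t\,\Pb\big[(g_t^{-1}(X),Y_t)\in\cdot\,\big]\stackrel{v}{\to}\mu\qquad\text{on }\Rb\times\Egc,
\end{equation}
and, for every $y\in\Eg$,
\begin{equation}\label{eq:nondeg}
\mu(\,\cdot\times(y,\infty])\text{ is non-degenerate}\qquad\text{and}\qquad\mu(\{\infty\}\times(y,\infty])=0.
\end{equation}
When $\gamma<0$, the interval $(y,\infty]$ is understood to be intersected with $\Egc$. By \eqref{eq:doa}, $Y_t$ lies to the right of $\Egc$ with probability $o(1/t)$, so this has no effect on any limit.

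\section{General Normalizations}\label{sec:main}

\subsection{Comparing Normalizations}

The first lemma is a local form of the convergence to types theorem that tolerates mass at $\pm\infty$. Its proof adapts the classical argument by inverse functions \cite[Proposition 0.2]{Res}.

\begin{lem}\label{lem:types}
For each non-degenerate law $H$ on $\Rb$ there is a $\delta>0$ with the following property. Suppose real random variables $V_t$, affine maps $A_t,B_t$ and a law $J$ on $\Rb$ satisfy
\[
A_t^{-1}(V_t)\Rightarrow J,\qquad B_t^{-1}(V_t)\Rightarrow H,\qquad \sup_x|J(x)-H(x)|<\delta.
\]
Then $A_t^{-1}B_t$ converges to an affine map, which is the identity if $J=H$.
\end{lem}

\begin{proof}
Take bounded intervals $I_j=(l_j,r_j]$, $j=1,2$, of positive $H$-mass with $r_1\le l_2$, and let $\delta=\frac12\min_jH(I_j)$. The midpoint of $(H(l_j),H(r_j))$ also lies in $(J(l_j),J(r_j))$. So for all $p$ near this midpoint, both $H^\leftarrow(p)$ and $J^\leftarrow(p)$ belong to $I_j$. Among these $p$, choose a continuity point $p_j$ of both quantile functions, and let $v_{t,j}$ be the $p_j$-quantile of $V_t$. Weak convergence implies convergence of quantiles at continuity points, so
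\[
B_t^{-1}(v_{t,j})\to H^\leftarrow(p_j),\qquad A_t^{-1}(v_{t,j})\to J^\leftarrow(p_j),\qquad j=1,2.
\]
The map $A_t^{-1}B_t$ sends $B_t^{-1}(v_{t,j})$ to $A_t^{-1}(v_{t,j})$. Both limiting pairs are finite and strictly increasing in $j$. Therefore $A_t^{-1}B_t$ converges to the affine map that sends the first pair to the second.
\end{proof}

The second lemma allows us to pass between $Q$ and $b^*$. It is a form of the classical uniform convergence theorem \cite[Sections 1.2 and 3.1]{BGT}. We deduce it from Lemma \ref{lem:types}, prompted by the observation in \cite[Proposition 1]{HR} that a CEVM forces local uniformity.

\begin{lem}\label{lem:unif}
If \eqref{eq:erv} holds and $\sigma(s)/s\to1$, then $g_s^{-1}g_{\sigma(s)}\to\id$ as $s\to\infty$.
\end{lem}

\begin{proof}
Let $T$ be standard Pareto, let $N$ be an independent standard normal variable, and put $V_s=g_{sT}(N)$. By \eqref{eq:erv}, $g_s^{-1}(V_s)$ converges pointwise to $h_T(N)$, whose law $H$ is non-degenerate. The laws of $sT$ and $\sigma(s)T$ are at total variation distance $1-\min\{s/\sigma(s),\sigma(s)/s\}\to0$, and the laws of $V_s$ and $V_{\sigma(s)}$ are no further apart. Thus $g_s^{-1}(V_{\sigma(s)})\Rightarrow H$ as well as $g_{\sigma(s)}^{-1}(V_{\sigma(s)})\Rightarrow H$, and Lemma \ref{lem:types} applies.
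\end{proof}

\subsection{CEVM Properties}

\begin{thm}\label{thm:main}
Let $(X,Y)$ be a random vector in $\R^2$ satisfying \eqref{eq:doa}, and let $K(y,\cdot)$ be a version of $\Pb[X\in\cdot\mid Y=y]$. Suppose that, for functions $\tilde\alpha>0$, $\tilde\beta$ and a non-degenerate law $G$ on $[-\infty,\infty)$,
\begin{equation}\label{eq:kernel}
K\big(y,[-\infty,\tilde\alpha(y)x+\tilde\beta(y)]\big)\Rightarrow G(x)\qquad\text{as }y\uparrow y^*.
\end{equation}
Put $\alpha=\tilde\alpha\circ b^*$ and $\beta=\tilde\beta\circ b^*$. Then \eqref{eq:cevm} holds with a limit satisfying \eqref{eq:nondeg} if and only if $\alpha,\beta\in\ERV_{\rho,k}$ for some $\rho,k\in\R$. In that case,
\begin{equation}\label{eq:limit}
\mu([-\infty,x]\times(y,\infty])=\int_0^{(1+\gamma y)^{-1/\gamma}}G\big(u^\rho x+\psi(u)\big)\,du,\qquad x\in\R,\ y\in\Eg.
\end{equation}
This function is continuous at $(x,y)$ unless both $\rho x+k=0$ and $G(\{x\})>0$. In particular, when $(\rho,k)\ne(0,0)$ it is continuous everywhere, except on the line $x=-k/\rho$ if $\rho\neq0$ and $G$ has an atom at $-k/\rho$.
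\end{thm}

\begin{proof}
\emph{Sufficiency.} Assume \eqref{eq:erv}. Let $\xi$ have law $G$, and let $Z_s$ have law $K(Q(s),\cdot)$. Take a continuous $f$ with compact support in $\Rb\times\Egc$, and set it to zero elsewhere. Since $Y$ is distributed as $Q(1/U)$ with $U$ uniform on $(0,1)$, conditioning on $U=u/t$ gives
\begin{equation}\label{eq:key}
t\,\Ex f\big(g_t^{-1}(X),Y_t\big)=\int_0^t\Ex f\bigg(g_t^{-1}(Z_{t/u}),\,\frac{Q(t/u)-b(t)}{a(t)}\bigg)\,du.
\end{equation}
By \eqref{eq:sigma}, hypothesis \eqref{eq:kernel} along $y=Q(s)$ says that $g_{\sigma(s)}^{-1}(Z_s)\Rightarrow\xi$. Lemma \ref{lem:unif} turns this into $g_s^{-1}(Z_s)\Rightarrow\xi$. So for fixed $u>0$,
\[
g_t^{-1}(Z_{t/u})=(g_t^{-1}g_{t/u})\big(g_{t/u}^{-1}(Z_{t/u})\big)\Rightarrow h_{1/u}(\xi),
\]
while the second argument of $f$ in \eqref{eq:key} tends to $\ell(1/u)\in\Eg$ by \eqref{eq:Q}. Choose $M$ so large that $f(x,y)=0$ for $y\le\ell(2/M)$. By \eqref{eq:Q} at $c=1/M$ and the monotonicity of $Q$, the integrand vanishes for all $u\ge M$ once $t$ is large. It is also bounded by $\sup|f|$. By dominated convergence, \eqref{eq:key} tends to
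\[
\int_0^\infty\Ex f\big(h_{1/u}(\xi),\ell(1/u)\big)\,du.
\]
This proves \eqref{eq:cevm}, with the Radon measure $\mu$ given for Borel $S\subset\Rb$ by
\begin{equation}\label{eq:mu}
\mu\big(S\times(\ell(c),\infty]\big)=\int_0^{1/c}G(h_u(S))\,du,\qquad c>0.
\end{equation}

\emph{The limit measure.} Taking $S=[-\infty,x]$ in \eqref{eq:mu} gives \eqref{eq:limit}. For $S=\R\setminus\{x\}$ the integrand is strictly positive, and for $S=\{\infty\}$ it is zero; this is \eqref{eq:nondeg}. Now take $S=\{x\}$ with $x$ real. The function $u\mapsto h_u(x)$ has derivative $u^{\rho-1}(\rho x+k)$. If $\rho x+k\neq0$ it is injective, so $G(\{h_u(x)\})=0$ for all but countably many $u$. If $\rho x+k=0$ it is identically $x$. Hence
\begin{equation}\label{eq:jump}
\mu(\{x\}\times(y,\infty])=(1+\gamma y)^{-1/\gamma}\,G(\{x\})\,\mathbf 1_{\{\rho x+k=0\}}.
\end{equation}
Since horizontal lines carry no mass, \eqref{eq:limit} is continuous exactly where \eqref{eq:jump} vanishes.

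\emph{Necessity.} Assume \eqref{eq:cevm} and \eqref{eq:nondeg}. By \eqref{eq:doa} and the compactness of $\Rb$, the second marginal of $\mu$ gives mass $1/c$ to $(\ell(c),\infty]$ and has no atoms. Thus
\[
H_c=c\,\mu\big(\cdot\times(\ell(c),\infty]\big)
\]
is a probability law, and it is the weak limit of the law of $g_t^{-1}(X)$ given $Y_t>\ell(c)$. By \eqref{eq:Q} and \eqref{eq:doa}, this conditioning event differs from $\{Y>Q(tc)\}$ by a set of probability $o(1/t)$. Let $V_s$ have the law of $X$ given $Y>Q(s)$. We have shown the first of the relations
\[
g_t^{-1}(V_{tc})\Rightarrow H_c,\qquad g_{tc}^{-1}(V_{tc})\Rightarrow H_1,
\]
and the second is its case $c=1$ at time $tc$. The strip between heights $\ell(1)$ and $\ell(c)$ has mass $|1-1/c|$, so $|H_c(x)-cH_1(x)|\le|c-1|$ and hence $\sup_x|H_c(x)-H_1(x)|\le2|c-1|$. As $H_1$ is non-degenerate, Lemma \ref{lem:types} shows that $g_t^{-1}g_{tc}$ converges for all $c$ in a neighbourhood of $1$. Every $c>0$ is a product of such numbers, and
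\[
g_t^{-1}g_{tcd}=(g_t^{-1}g_{tc})(g_{tc}^{-1}g_{tcd}).
\]
So the limit, say $z\mapsto r(c)z+m(c)$, exists for every $c>0$ and satisfies
\[
r(cd)=r(c)r(d),\qquad m(cd)=m(c)+r(c)m(d).
\]
These equations are solved in the usual way (compare \cite[Appendix B.2]{dHF}). Both $r$ and $m$ are measurable, being pointwise limits of measurable functions. Hence $r(c)=c^\rho$ for some $\rho$, and if $\rho=0$ then $m(c)=k\log c$ for some $k$. If $\rho\ne0$, exchanging $c$ and $d$ gives $m(c)(d^\rho-1)=m(d)(c^\rho-1)$, so $m(c)$ is a constant multiple of $c^\rho-1$. In both cases we obtain \eqref{eq:erv}.
\end{proof}

\subsection{Remarks}\label{sec:remarks}

\subsubsection{Standardized margins}
The choice $\gamma=1$, $a(t)=b(t)=b^*(t)=t$ gives $Y_t=Y/t-1$, and Theorem \ref{thm:main} becomes \cite[Theorem 4.1]{RZ}, with the same correction on continuity. The derivation of \eqref{eq:mu} and \eqref{eq:jump} did not use the non-degeneracy of $G$. Taking also $\alpha(t)=t$ and $\beta=0$ therefore gives \cite[Theorem 3.1]{RZ}: if $G\neq\epsilon_0$ is a law on $[0,\infty)$, then $\mu(\cdot\times(y,\infty])$ charges $(0,\infty)$ and has no atom there.

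\subsubsection{Measurability}
The theorem remains true if $\tilde\alpha,\tilde\beta$ are not assumed measurable. Choose continuity points $p_1<p_2$ of $G^\leftarrow$ at which it takes finite values $z_1<z_2$. For $y$ near $y^*$, let $B_y$ be the affine map sending $z_j$ to the $p_j$-quantile of $K(y,\cdot)$; it is Borel in $y$. With $A_y(z)=\tilde\alpha(y)z+\tilde\beta(y)$, convergence of quantiles in \eqref{eq:kernel} gives $A_y^{-1}B_y\to\id$. Replacing $A_y$ by $B_y$ thus affects none of \eqref{eq:erv}, \eqref{eq:cevm} and \eqref{eq:kernel}.

\subsection{Counter-examples}

In both examples $Y$ is standard Pareto, $W$ is an independent Bernoulli$(1/2)$ variable, $\gamma=1$, $a(t)=b(t)=b^*(t)=t$ and $\tilde\beta=0$. The first shows that $(\rho,k)\ne(0,0)$ alone does not make \eqref{eq:limit} continuous.

\begin{exa}\label{ex:jump}
Let $X=WY$ and $\tilde\alpha(y)=y$. Then $G=\frac12(\epsilon_0+\epsilon_1)$ and $(\rho,k)=(1,0)$. By \eqref{eq:jump}, the function \eqref{eq:limit} jumps by $\frac12(1+y)^{-1}$ at $x=0$. This mass on the axis is noted in \cite[Section 3.1]{RZ}, but the continuity statements in Sections 4 and 5 of that paper omit it. \qed
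\end{exa}

Non-degeneracy on $\Rb$ is sometimes taken to mean only ``not a point mass'', as in \cite[Section 2.2]{DJ}. Sufficiency holds under that reading too: take $S=\Rb\setminus\{x\}$, $x\in\Rb$, in \eqref{eq:mu}. Necessity does not, as the following variant of \cite[Example 4.1]{RZ} shows.

\begin{exa}\label{ex:degen}
Let $X=-We^Y$ and $\tilde\alpha(y)=e^y$, so that \eqref{eq:kernel} holds with $G=\frac12(\epsilon_{-1}+\epsilon_0)$. When $Y=t/u$ we have $X/\alpha(t)=-We^{t(1/u-1)}$. This tends to $-\infty$ if $W=1$ and $u<1$, and to $0$ if $W=0$ or $u>1$. Dominated convergence in \eqref{eq:key} gives \eqref{eq:cevm} with
\[
\mu(\cdot\times(y,\infty])=w\,\epsilon_{-\infty}+\Big(\frac1{1+y}-w\Big)\epsilon_0,\qquad w=\frac12\min\Big\{1,\frac1{1+y}\Big\},\quad y>-1.
\]
None of these measures is a point mass or charges $+\infty$, yet $\alpha(t)=e^t$ is not regularly varying. \qed
\end{exa}

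\section{Conclusions}

The proof separates the roles of the hypotheses. Kernel convergence and extended regular variation give the limit \eqref{eq:mu} for any $G$. In the other direction the kernel plays no part, and neither does the condition at $+\infty$ in \eqref{eq:nondeg}. All that is used is that the single measure $\mu(\cdot\times(0,\infty])$ has two real points in its support. So, although mass at $\pm\infty$ can destroy the uniqueness of the limit measure \cite{DJ}, every normalization that produces such a limit is still ERV. Example \ref{ex:degen} shows that one real point is not enough.

\end{document}
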